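\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wh}{\widehat{\mathfrak h}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\bf A direct proof of the rationality of the\\[1mm] parafermion vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
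\end{center}

\begin{abstract}
Every admissible module for the parafermion vertex operator algebra $K(\g,k)$ is shown, by formal calculus, to be a subquotient of a weak module for the affine vertex operator algebra $L_{\wg}(k,0)$. The rationality of $K(\g,k)$ and the list of its irreducible modules, due to Dong and Ren, follow at once.
\end{abstract}

\section{Introduction}

The subject of this paper is the parafermion vertex operator algebra $K(\g,k)$, where $\g$ is a finite dimensional simple Lie algebra and $k$ is a positive integer. Dong and Ren \cite{DR} proved that $K(\g,k)$ is rational and that each of its irreducible modules lies in an integrable highest weight $\wg$-module of level $k$. We give a direct proof of their theorem. It does not use $C_2$-cofiniteness, intertwining operators, tensor categories or modular invariance.

By definition $K(\g,k)$ is the commutant of the Heisenberg subalgebra in $L_{\wg}(k,0)$. It goes back to the $Z$-algebras of \cite{LW} and the conformal field theories of \cite{ZF}; see \cite{DL} for the link between them. Its representations for $\g=sl_2$ were treated in \cite{ALY1,ALY2}.

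The earlier proofs for general $\g$ rest on substantial general theories. The one in \cite{DR} combines the $C_2$-cofiniteness \cite{M} and regularity \cite{CM} of cyclic orbifolds with a modular invariance theorem \cite{KM}. Creutzig, Kanade, Linshaw and Ridout \cite{CKLR} found a second proof, in which $K(\g,k)$-modules are lifted to $L_{\wg}(k,0)$-modules by fusion with simple currents. It needs the $C_2$-cofiniteness of $K(\g,k)$ and the tensor category theory of Huang, Lepowsky and Zhang \cite{HLZ}. The more general rationality theorems in \cite{Mc,R} also pass through $C_2$-cofiniteness and tensor categories.

Our main step is the following statement: \emph{every admissible $K(\g,k)$-module is a subquotient of a weak $L_{\wg}(k,0)$-module.} Weak $L_{\wg}(k,0)$-modules are completely reducible \cite{DLM}, so rationality and the classification are obtained together.

The idea is this. The algebra $V=L_{\wg}(k,0)$ is graded by a finite abelian group $A$, and any admissible $K(\g,k)$-module sits in a module for the degree zero part $U$. We extend a matrix coefficient of this module by zero from $U$ to $V$, and evaluate it on a product of vertex operators of $V$. After the poles are cleared, the result is a formal power series $P$ in $z_1-1,\dots,z_n-1$. If the vertex operators indexed by a set $I$ have total degree zero in $A$, their operator product lies in $U$. This forces $P$ to be a finite sum of eigenvectors of $\sum_{i\in I}D_i$, where $D_i=z_i\partial/\partial z_i$. When enough vertex operators are present, these sums span all the $D_i$. For instance, if $A=\Z/2\Z$ and there are three odd operators, we have $D_1+D_2$, $D_1+D_3$ and $D_2+D_3$. Thus $P$ is a polynomial in fractional powers of the $z_i$. The fractional powers can be removed with the help of the Heisenberg algebra, and re-expansion at $z_i=0$ then defines an action of $V$.

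Several ingredients come from earlier work. The closest in technique is Riesen's paper \cite{R} on the $C_2$-cofiniteness of orbifolds. It derives differential equations from invariant subsets of the vertex operators, and obtains enough equations by inserting auxiliary vectors that are later removed through a vacuum coefficient. We use both devices. Riesen applies them to translations, which act nilpotently modulo a $C_2$-subspace. We apply them to dilations, which act semisimply on matrix coefficients, and this is what produces modules. The weak module in Section 4 is a variant of Li's regular representation \cite{L3}, whose twisted form appears in \cite{LS}. The plan of lifting modules, with a shift of the Heisenberg weight to cancel monodromy, is that of \cite{CKLR}. The results of Section 3 are known from \cite{DR}, and we include short proofs.

Section 2 lists the facts about $L_{\wg}(k,0)$ that we quote. Section 3 introduces $K(\g,k)$, its modules $M^{\Lambda,\lambda}$ and the subalgebra $U$. In Section 4 we construct weak $L_{\wg}(k,0)$-modules from linear functionals. Section 5, the core of the paper, studies matrix coefficients. The theorem is proved in Section 6. Locality, associativity and skew symmetry are used freely, as in \cite{FHL,LL}.

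\section{Affine vertex operator algebras}

Let $\h$ be a Cartan subalgebra of $\g$, with simple roots $\alpha_1,\dots,\alpha_l$, fundamental weights $\Lambda_1,\dots,\Lambda_l$ and highest root $\theta=\sum a_i\alpha_i$. We normalize the invariant form by $\la\theta,\theta\ra=2$ and use it to identify $\h$ with $\h^*$. Let $Q$ be the root lattice and $Q_L$ the sublattice spanned by the long roots. Then $Q_L$ is the coroot lattice, so it has finite index in $Q$ and $\la Q_L,Q\ra\subset\Z$.

Let $P_+^k$ be the set of dominant integral weights $\Lambda$ with $\la\Lambda,\theta\ra\le k$, and let $L_{\wg}(k,\Lambda)$ be the corresponding irreducible $\wg$-module of level $k$. Throughout,
$$V=L_{\wg}(k,0).$$
This is a simple vertex operator algebra with $V=\bigoplus_{n\ge0}V_n$ and $V_0=\C\vac$, and the $L_{\wg}(k,\Lambda)$ are irreducible $V$-modules \cite{FZ}. Its Virasoro vector is denoted by $\omega_{\aff}$, with modes $L_{\aff}(n)$. We write $W(\lambda)$ for the $\h$-weight space of weight $\lambda$ in a module $W$.

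A weak module for a vertex operator algebra is required to satisfy only the truncation, vacuum and Jacobi axioms. It is admissible if it has a grading $M=\bigoplus_{n\ge0}M(n)$ with $u_mM(n)\subset M(n+\wt u-m-1)$. The algebra is rational if every admissible module is a direct sum of irreducible admissible modules.

For $h\in\h$, Li's operator \cite{L1} is
$$\Delta(h,z)=z^{h(0)}\exp\Big(\sum_{n\ge1}\frac{h(n)}{-n}(-z)^{-n}\Big).$$
If $u\in V(\lambda)$, then $\Delta(h,z)u\in z^{\la h,\lambda\ra}V(\lambda)[z^{-1}]$. Exponentiating the commutator formula for $[h(n),Y(u,x)]$ gives Li's identity
\begin{equation}\label{delta}
\Delta(h,1)Y(u,x)=Y(\Delta(h,1+x)u,x)\Delta(h,1).
\end{equation}
We quote four standard facts.

\begin{thm}\label{known}
Let $\Lambda\in P_+^k$ and $W=L_{\wg}(k,\Lambda)$.

{\rm (1) \cite[Section 3]{DLM}} Every weak $V$-module is a direct sum of modules $L_{\wg}(k,\Lambda')$ with $\Lambda'\in P_+^k$.

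{\rm (2) \cite[Section 4.5]{LL}} For any nonzero $w\in W$, the vectors $u_nw$ with $u\in V$ and $n\in\Z$ span $W$.

{\rm (3) \cite{L1,L2}} If $\la h,Q\ra\subset\Z$, the vertex operators $Y(\Delta(h,z)u,z)$ make $W$ into an irreducible weak $V$-module $W^{(h)}$.

{\rm (4) \cite[Proposition 3.7 and Section 6.5]{K}} For $\beta\in Q_L$, the joint eigenspaces of $(\h,L_{\aff}(0))$ in $W$ with eigenvalues $(\lambda,n)$ and $(\lambda+k\beta,\,n+\la\lambda,\beta\ra+\frac k2\la\beta,\beta\ra)$ have the same dimension.
\end{thm}

\section{Vertex operator algebras $K(\g,k)$}

Let $M_{\wh}(k,\lambda)$ be the irreducible highest weight module of level $k$ and weight $\lambda$ for the Heisenberg algebra $\wh$. For $\Lambda\in P_+^k$ we have
\begin{equation}\label{dec}
L_{\wg}(k,\Lambda)=\bigoplus_{\lambda\in\Lambda+Q}M_{\wh}(k,\lambda)\otimes M^{\Lambda,\lambda},
\end{equation}
where $M^{\Lambda,\lambda}$ is the space of vectors of weight $\lambda$ killed by all $h(n)$ with $h\in\h$ and $n>0$. The parafermion vertex operator algebra is
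$$K=K(\g,k)=M^{0,0}.$$
Its Virasoro vector is $\omega_{\aff}$ minus that of $M_{\wh}(k,0)$, and its modes are written $L(n)$. We have $V(0)=M_{\wh}(k,0)\otimes K$, and $K$ acts in (\ref{dec}) on the second factors, which are ordinary $K$-modules.

\begin{lem}\label{irr}
For $\Lambda\in P_+^k$ and $\lambda\in\Lambda+Q$, the $K$-module $M^{\Lambda,\lambda}$ is nonzero and irreducible.
\end{lem}

\begin{proof}
Let $W=L_{\wg}(k,\Lambda)$, let $0\ne w\in W(\lambda)$, and let $x_{\pm\alpha}$ be opposite root vectors. For large $n$ we have $x_{-\alpha}(n)w=0$, while the central term gives $[x_\alpha(-n),x_{-\alpha}(n)]w\ne0$. Hence $x_\alpha(-n)w\neq 0$ and $W(\lambda+\alpha)\ne0$. So every element of $\Lambda+Q$ is a weight of $W$.

By Theorem \ref{known}(2), $W(\lambda)$ is spanned by the $u_nw$ with $u\in V(0)$. Thus $W(\lambda)=M_{\wh}(k,\lambda)\otimes M^{\Lambda,\lambda}$ is irreducible over $V(0)$, and $M^{\Lambda,\lambda}$ is irreducible over $K$.
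\end{proof}

If $\la h,Q\ra\subset\Z$, then Theorem \ref{known}(1) and (3) give $L_{\wg}(k,\Lambda)^{(h)}\cong L_{\wg}(k,\Lambda^h)$ for some $\Lambda^h\in P_+^k$. Suppose that $a_i=1$. Then $\alpha_i$ is long, since $\theta$ is an integral combination of the simple coroots. So $\la\Lambda_i,\alpha_j\ra=\delta_{ij}$, and as in \cite{DR} we write $\Lambda^{(i)}$ for $\Lambda^h$ with $h=\Lambda_i$.

\begin{prop}\label{iden}
As $K$-modules, $M^{\Lambda,\lambda}\cong M^{\Lambda,\lambda+k\beta}$ for $\beta\in Q_L$, and $M^{\Lambda,\lambda}\cong M^{\Lambda^{(i)},\lambda+k\Lambda_i}$ if $a_i=1$.
\end{prop}

\begin{proof}
Let $W=L_{\wg}(k,\Lambda)$. The operator $\Delta(h,z)$ fixes $K$ pointwise. So the passage from $W$ to $W^{(h)}$ does not change the action of $K$. It replaces $h'(n)$ by $h'(n)+k\la h,h'\ra\delta_{n,0}$ for $h'\in\h$. Hence $M^{\Lambda,\lambda}\cong M^{\Lambda^h,\lambda+kh}$, and $h=\Lambda_i$ gives the second isomorphism.

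The same passage replaces $L_{\aff}(0)$ by $L_{\aff}(0)+h(0)+\frac k2\la h,h\ra$. If $h=\beta\in Q_L$, Theorem \ref{known}(4) now shows that $W^{(\beta)}$ and $W$ have the same character. So $\Lambda^\beta=\Lambda$.
\end{proof}

Put $A=Q/kQ_L$. The vertex operator algebra $V$ is graded by this finite group:
$$V=\bigoplus_{\gamma\in A}V^\gamma,\qquad V^\gamma=\bigoplus_{\lambda\in\gamma}V(\lambda)\ne0 .$$
We say that the vectors of $V^\gamma$ have \emph{charge} $\gamma$, and we write $U=V^0$.

\begin{lem}\label{U}
Every admissible $K$-module $M$ is a $K$-submodule of an admissible $U$-module.
\end{lem}

\begin{proof}
Let $C=\{c\in U\mid u_nc=0\text{ for }u\in K,\ n\ge0\}$. This is a graded vertex subalgebra commuting with $K$. We have $C\cap K=\C\vac$, since $L(0)$ kills $C$. By Proposition \ref{iden}, $V(k\beta)\cong M_{\wh}(k,k\beta)\otimes K$ as a $K$-module for each $\beta\in Q_L$, and $C\cap V(k\beta)$ corresponds to $M_{\wh}(k,k\beta)\otimes\vac$. So the homomorphism $C\otimes K\to U$, $c\otimes u\mapsto u_{-1}c$, is bijective. Then $C\otimes M$ is an admissible $U$-module containing $\vac\otimes M$.
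\end{proof}

The algebra $C$ is the lattice vertex operator algebra $V_{\sqrt kQ_L}$, but we do not need this.

\section{Weak modules $\D(S)$}

For $u,v\in V$, let $N(u,v)$ be the least $N\ge0$ such that $u_nv=0$ for all $n\ge N$. For a list $\bu=(u^1,\dots,u^n)$ of vectors of $V$, set
$$\Pi_\bu(x)=\prod_{i<j}(x_i-x_j)^{N(u^i,u^j)},\qquad X_\bu(x)=\Pi_\bu(x)Y(u^1,x_1)\cdots Y(u^n,x_n).$$
By locality the vertex operators in $X_\bu(x)$ may be permuted. Hence $\prod_ix_i^{N(u^i,v)}X_\bu(x)v$ is a power series for each $v\in V$. Associativity takes the form
\begin{equation}\label{assoc}
X_\bu(y+x_1,\dots,y+x_n)v=Y(X_\bu(x)\vac,y)v\quad\text{in }V((y))[[x_1,\dots,x_n]].
\end{equation}
To check this, multiply by the unit $\prod_i(y+x_i)^{N(u^i,v)}$ and use skew symmetry to replace the right side by $e^{yL_{\aff}(-1)}Y(v,-y)X_\bu(x)\vac$. Then move $Y(v,-y)$ to the vacuum by locality, and conjugate $X_\bu(x)$ by $e^{yL_{\aff}(-1)}$.

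For any linear functional $\phi$ on $V$, define
$$\phi[\bu;v]=\phi\big(Y(u^1,z_1-1)\cdots Y(u^n,z_n-1)v\big),$$
where the $z_i-1$ are formal variables. Its \emph{numerator} is the power series
$$\Pi_\bu(z)\prod_i(z_i-1)^{N(u^i,v)}\,\phi[\bu;v]\in\C[[z_1-1,\dots,z_n-1]].$$
We regard $\phi[\bu;v]$ as an element of the fraction field of this ring. As such it is multilinear, and symmetric in the pairs $(u^i,z_i)$.

For $p\in\Q^n$ we identify $z^p=\prod z_i^{p_i}$ with its binomial series at $(1,\dots,1)$, and put $|p|=\sum p_i$. Up to a scalar, $z^p$ is the only power series on which each $D_i=z_i\partial/\partial z_i$ acts as $p_i$. In particular the $z^p$ are linearly independent. A finite linear combination of them is called a \emph{Puiseux polynomial}.

Let $\bc=(c^1,\dots,c^m)$ be another list, with variables $y_1,\dots,y_m$. Suppose that the numerator of $\phi[\bc;v]$ is a Puiseux polynomial for every $v$. Then $\Pi_\bc(y)\phi[\bc;v]$ is a Puiseux polynomial divided by powers of the $y_i-1$, so it can be re-expanded at $y=0$. Define linear functionals $\phi^p$ on $V$ by writing this expansion as
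\begin{equation}\label{modes}
\sum_{p\in\Q^m}\phi^p(v)y^p .
\end{equation}

\begin{lem}\label{reexp}
Suppose also that the numerator $P$ of $\phi[\bc,\bu;v]$ is a Puiseux polynomial, and let
$$R=\prod_i(y_i-1)^{N(c^i,v)}\prod_{i,j}(y_i-z_j)^{N(c^i,u^j)}.$$
Then the numerator of $\phi^p[\bu;v]$ is the coefficient of $y^p$ in the expansion of $P/R$ at $y=0$.
\end{lem}

\begin{proof}
Write $\prod_j(z_j-1)^{N(u^j,v)}X_\bu(z-1)v=\sum_rv^r(z-1)^r$, with $r$ a multi-index. The numerator of $\phi^p[\bu;v]$ is $\sum_r\phi^p(v^r)(z-1)^r$. The expansion of $P/R$ at $z=1$ is $\sum_r\Pi_\bc(y)\phi[\bc;v^r](z-1)^r$. The expansions at $z=1$ and at $y=0$ commute, because $R$ does not vanish at the point $y=0$, $z=1$.
\end{proof}

When applying the lemma we use the following property of $1/R$:
\begin{equation}\label{geom}
\begin{minipage}{0.84\textwidth}
the terms of total degree $r$ in $y$ have coefficients in $\C[z_1^{-1},\dots,z_n^{-1}]$, and in them the exponent of $z_j$ is at least $-r-\sum_iN(c^i,u^j)$.
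\end{minipage}
\end{equation}

Now let $S$ be any set. Let $\D(S)$ be the space of families $f=(f_\nu)_{\nu\in S}$ of linear functionals on $V$ for which there is a function $\ell:V\to\Z$ with the following property. Every $f_\nu[\bu;v]$ is a rational function, regular off the hyperplanes $z_i=0$, $z_i=1$ and $z_i=z_j$, whose pole along $z_i=0$ has order at most $\ell(u^i)$.

By multilinearity it suffices to check this for $u^i$ in a basis of $V$. A numerator is regular at $(1,\dots,1)$, so it has no pole along $z_i=1$ or $z_i=z_j$. The condition therefore says that all the numerators lie in $\prod_iz_i^{-\ell(u^i)}\C[z_1,\dots,z_n]$.

\begin{prop}\label{weak}
For $c\in V$ and $f\in\D(S)$, let $(Y(c,y)f)_\nu(v)$ be the expansion of $f_\nu[c;v]$ at $y=0$. This makes $\D(S)$ a weak $V$-module.
\end{prop}

\begin{proof}
Clearly $Y(\vac,y)f=f$, and $c_nf=0$ for $n\ge\ell(c)$. If $n<\ell(c)$, then Lemma \ref{reexp} with $m=1$ and (\ref{geom}) show that $c_nf\in\D(S)$, with the bound
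$$u\mapsto\ell(u)+N(c,u)+\ell(c)-n-1.$$

Now consider the rational function $F(z,y)=f_\nu[u,c;v]$. By Lemma \ref{reexp}, its expansions in $\C((z))((y))$ and in $\C((y))((z))$ are
$$(Y(u,z)Y(c,y)f)_\nu(v)\quad\text{and}\quad(Y(c,y)Y(u,z)f)_\nu(v).$$
By associativity in $V$, the coefficient of $x^{-n-1}$ in $F(y+x,y)$ is $f_\nu[u_nc;v]$. So the expansion of $F(y+x,y)$ in $\C((y))((x))$ is $(Y(Y(u,x)c,y)f)_\nu(v)$. At the origin, $F$ is a power series divided by powers of $z$, $y$ and $z-y$. The three expansions of such a function satisfy the Jacobi identity, as one sees term by term from \cite[Proposition 3.1.1]{FHL}.
\end{proof}

\section{Matrix coefficients of $U$-modules}

In this section $M$ is an admissible $U$-module, $w\in M(d)$, and $\nu\in M(d')^*$ is extended by zero to $M$. Let $\pi:V\to U$ be the projection onto charge zero, and put
\begin{equation}\label{phi}
\phi(v)=\la\nu,Y_M(\pi v,1)w\ra\qquad(v\in V).
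\end{equation}
Only finitely many modes contribute to the right side.

For $u\in U$ we have $\pi Y(u,x)v=Y(u,x)\pi v$. By associativity and commutativity in $M$, it follows that $\phi[u;v]$ is a rational function of $z$ with no poles other than $0,1,\infty$. Its expansions at $0$ and $\infty$ are, respectively,
\begin{equation}\label{two}
\la\nu,Y_M(\pi v,1)Y_M(u,z)w\ra\quad\text{and}\quad\la\nu,Y_M(u,z)Y_M(\pi v,1)w\ra .
\end{equation}

Call a vector \emph{homogeneous} if it lies in some $V^\gamma\cap V_n$. Given a list of homogeneous vectors, call a set of indices \emph{neutral} if the corresponding charges sum to zero.

\begin{lem}\label{euler}
Let $u^1,\dots,u^n$ be homogeneous, let $v\in V$, and let $I$ be neutral. The numerator $P$ of $\phi[\bu;v]$ is a finite sum of eigenvectors of $D_I=\sum_{i\in I}D_i$, whose eigenvalues are integers not less than $-d-\sum_{i\in I}\wt u^i$.
\end{lem}

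\begin{proof}
Since $M$ has no negative degrees, (\ref{two}) shows that for homogeneous $u\in U$ and any $v'\in V$,
\begin{equation}\label{bound}
z^{\wt u}\phi[u;v']\ \text{ has poles of order at most $d$ at $0$ and at most $d'$ at $\infty$.}
\end{equation}
By symmetry we may take $I=\{1,\dots,s\}$. Put $\bu'=(u^1,\dots,u^s)$ and write $X_{\bu'}(x)\vac=\sum_\kappa b^\kappa x^\kappa$. The vectors $b^\kappa$ lie in $U$ because $I$ is neutral. They are homogeneous, with
$$|\kappa|=\wt b^\kappa+e,\qquad\text{where } e=\deg\Pi_{\bu'}-\sum_{i\in I}\wt u^i .$$
Let $G$ be the polynomial such that $P=G\,\Pi_{\bu'}\,\phi[\bu;v]$.

Substitute $z_i=z(1+t_i)$ for $i\in I$. This substitution is injective on power series, as one sees by setting $z=1$, and it turns $D_I$ into $z\partial/\partial z$. By (\ref{assoc}) with $y=z-1$ and $x_i=zt_i$, it turns $P$ into
$$G\sum_\kappa t^\kappa z^{|\kappa|}\,\phi\big(Y(b^\kappa,z-1)Y(u^{s+1},z_{s+1}-1)\cdots Y(u^n,z_n-1)v\big).$$
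Take the coefficient of any monomial in the $t_i$ and the $z_j-1$ with $j>s$. It is a finite sum of terms
$$q(z)\,z^{e}\,z^{\wt b^\kappa}\phi[b^\kappa;v'],$$
where $v'\in V$ and $q$ is a polynomial of degree at most $\deg G$. So this coefficient is a rational function of $z$ with no poles other than $0,1,\infty$. It has no pole at $1$, because $P$ is a power series. By (\ref{bound}) it is therefore a linear combination of the $z^j$ with $e-d\le j\le e+d'+\deg G$. This range is the same for all the coefficients, so $\prod_j(D_I-j)P=0$, the product being over the integers in the range.
\end{proof}

To have enough neutral sets we add a fixed list of auxiliary vectors. Choose an integer $T\ge3$ with $TA=0$, and put $m=T|A|$.

\begin{lem}\label{aux}
There are a list $\bc=(c^1,\dots,c^m)$ of homogeneous vectors, $T$ of each charge, and $\mu\in\Z_{\ge0}^m$ such that the coefficient of $x^\mu$ in $X_\bc(x)\vac$ is $\vac$.
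\end{lem}

\begin{proof}
By Theorem \ref{known}(2), $V^{\gamma+\delta}$ is spanned by the $u_nv$ with $u\in V^\gamma$ and $v\in V^\delta$. The prescribed charges sum to zero. So by induction $U$ is spanned by the coefficients of the series $Y(c^1,x_1)\cdots Y(c^m,x_m)\vac$, where the $c^i$ are homogeneous of the prescribed charges. For some $\bc$ this series has a nonzero component in $V_0=\C\vac$. The component stays nonzero after multiplication by $\Pi_\bc$, since $\C((x_1))\cdots((x_m))$ is a field. The coefficients of $X_\bc(x)\vac$ are homogeneous, so one of them is a nonzero multiple of $\vac$. Now rescale $c^1$.
\end{proof}

Fix $\bc$ and $\mu$. For $\chi\in\widehat A=\Hom(A,\Q/\Z)$, say that a monomial has \emph{type} $\chi$ if the exponent of each variable attached to a vector of charge $\gamma$ is congruent to $\chi(\gamma)$ modulo $\Z$.

\begin{lem}\label{poly}
Let $u^1,\dots,u^n$ be homogeneous, where $n\ge0$, and let $v\in V$. The numerator $P$ of $\phi[\bc,\bu;v]$ is a Puiseux polynomial, and each of its monomials has a unique type. In each monomial, the sum of the exponents over a neutral set is at least $-d$ minus the sum of the weights of the vectors in that set.
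\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_{m+n}$ be the charges in the list $(\bc,\bu)$. Every element of $A$ occurs at least three times. Suppose that $p_1,\dots,p_{m+n}$ lie in an abelian group $E$, and that $\sum_{i\in I}p_i=0$ for all neutral $I$. We claim that $p_i=\chi(\gamma_i)$ for a homomorphism $\chi:A\to E$.

Indeed, if $\gamma_i=\gamma_j$, there is a third index $s$ with $\gamma_s=-\gamma_i$, and then $p_i=-p_s=p_j$. So $p_i=\chi(\gamma_i)$ for some function $\chi$. Neutral triples and pairs give $\chi(\gamma)+\chi(\delta)=-\chi(-\gamma-\delta)=\chi(\gamma+\delta)$, which proves the claim.

For $E=\Q$ the claim says that all $p_i$ vanish, since $A$ is finite. So the indicator vectors of the neutral sets span $\Q^{m+n}$, and each $D_i$ is a rational combination of the $D_I$ with $I$ neutral. These operators commute. By Lemma \ref{euler}, $P$ is thus a finite sum of joint eigenvectors of the $D_i$ with rational eigenvalues, that is, a Puiseux polynomial. The same lemma shows that the sums of exponents over neutral sets are integers with the stated lower bound. The claim for $E=\Q/\Z$ then gives the type.
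\end{proof}

Next we remove the auxiliary vectors. The important point is that the lower bound below is uniform.

\begin{prop}\label{split}
There is a decomposition $\phi=\sum_{\chi\in\widehat A}\phi_\chi$ into linear functionals with the following property. For homogeneous $u^1,\dots,u^n$ and any $v\in V$, the numerator of $\phi_\chi[\bu;v]$ is a finite combination of monomials of type $\chi$, in which the exponent of $z_j$ is at least $-\ell(u^j)$. Here $\ell(u)$ depends only on $u$ and $d$.
\end{prop}

\begin{proof}
By Lemma \ref{poly}, the functionals $\phi^p$ of (\ref{modes}) are defined for the list $\bc$, and $\phi^p=0$ unless $y^p$ has a type. Put $\binom p\mu=\prod_i\binom{p_i}{\mu_i}$ and
$$\phi_\chi=\sum_{\substack{|p|=|\mu|\\ y^p\text{ of type }\chi}}\binom p\mu\phi^p .$$
The sum is finite on each vector of $V$.

Substitute $y_i=y+x_i$ in $\Pi_\bc\,\phi[\bc;v]$ and take the coefficient of $x^\mu$. By (\ref{assoc}) and Lemma \ref{aux}, the result is the constant $\phi(v)$. Re-expanding this identity at $y=0$ gives
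$$\phi(v)=\sum_p\binom p\mu\phi^p(v)\,y^{|p|-|\mu|}.$$
The constant term of this identity is $\phi=\sum_\chi\phi_\chi$.

Let $P$ be the numerator of $\phi[\bc,\bu;v]$. By Lemma \ref{reexp}, the numerator of $\phi_\chi[\bu;v]$ is a finite sum of contributions of the following form. A monomial $y^sz^q$ of $P$, of type $\chi$ and with $|s|\le|\mu|$, is multiplied by a term of $1/R$ of degree $r=|\mu|-|s|$ in $y$, and the power of $y$ is discarded. The resulting monomials in $z$ have type $\chi$ by (\ref{geom}). It remains to bound their exponents.

Put $B=d+\sum_i\wt c^i$. Let $J\subset\{1,\dots,m\}$ index the $T$ vectors $c^i$ whose charge is opposite to that of $u^j$. Both $\{1,\dots,m\}$ and the complement of $J$ in it are neutral. By Lemma \ref{poly}, $|s|\ge-B$ and $\sum_{i\notin J}s_i\ge-B$. Hence
$$r\le|\mu|+B\qquad\text{and}\qquad\sum_{i\in J}s_i\le|\mu|+B .$$
Since $|\mu|+B\geq 0$, some $i\in J$ has $s_i\le|\mu|+B$. The pair $c^i,u^j$ is neutral, so
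$$q_j\ge-B-\wt u^j-s_i\ge-2B-|\mu|-\wt u^j .$$
By (\ref{geom}) we may therefore take $\ell(u)=3B+2|\mu|+\wt u+\sum_iN(c^i,u)$.
\end{proof}

\section{Representations of $K(\g,k)$}

\begin{prop}\label{subq}
Every admissible $K$-module $M$ is a subquotient, as a $K$-module, of a weak $V$-module.
\end{prop}

\begin{proof}
By Lemma \ref{U} we may assume that $M$ is an admissible $U$-module. Let $S=\bigcup_{d'\ge0}M(d')^*$. Let $W$ be the space of all $f\in\D(S)$ for which there is $w\in M$ with
\begin{equation}\label{match}
f_\nu(v)=\la\nu,Y_M(v,1)w\ra\qquad\text{for all }v\in K,\ \nu\in S.
\end{equation}
Taking $v=\vac$ shows that $f$ determines $w$. For $u,v\in K$, the first expansion in (\ref{two}) gives
$$(Y(u,z)f)_\nu(v)=\la\nu,Y_M(v,1)Y_M(u,z)w\ra .$$
So $W$ is a $K$-submodule of the weak $V$-module $\D(S)$, and $f\mapsto w$ is a $K$-module homomorphism $W\to M$. We show that it is onto.

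For each $\chi\in\widehat A$ choose $h_\chi\in\h$ such that $\la h_\chi,\lambda\ra\equiv-\chi(\lambda+kQ_L)$ modulo $\Z$ for all $\lambda\in Q$. It is enough to arrange this on the simple roots. Let $w\in M(d)$. For $\nu\in S$, take $\phi$ as in (\ref{phi}), decompose it by Proposition \ref{split}, and put
$$f_\nu=\sum_{\chi\in\widehat A}\phi_\chi\circ\Delta(h_\chi,1).$$
Each $\Delta(h_\chi,1)$ fixes $K$ pointwise, so (\ref{match}) holds. By (\ref{delta}),
$$f_\nu[\bu;v]=\sum_{\chi\in\widehat A}\phi_\chi\big[\Delta(h_\chi,z_1)u^1,\dots,\Delta(h_\chi,z_n)u^n;\,\Delta(h_\chi,1)v\big].$$
Take each $u^j$ homogeneous and in a weight space $V(\lambda_j)$. Then $\Delta(h_\chi,z_j)u^j$ lies in $z_j^{\la h_\chi,\lambda_j\ra}V(\lambda_j)[z_j^{-1}]$. By the choice of $h_\chi$, the prefactors turn monomials of type $\chi$ into monomials with integer exponents. Proposition \ref{split} now shows that $f_\nu[\bu;v]$ is a rational function with poles only along $z_j=0$, $z_j=1$ and $z_i=z_j$. It also bounds the order of the pole along $z_j=0$ in terms of $u^j$ and $d$ alone, independently of $\nu$. Hence $f\in\D(S)$, and $f$ is an element of $W$ that maps to $w$.
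\end{proof}

We can now deduce the main theorem of \cite{DR}.

\begin{thm}\label{main}
For every finite dimensional simple Lie algebra $\g$ and every positive integer $k$, the following hold.

{\rm (1)} $K(\g,k)$ is rational.

{\rm (2)} Up to isomorphism, the irreducible $K(\g,k)$-modules are the $M^{\Lambda,\lambda}$ with $\Lambda\in P_+^k$ and $\lambda\in\Lambda+Q$. They satisfy $M^{\Lambda,\lambda}\cong M^{\Lambda,\lambda+k\beta}$ for all $\beta\in Q_L$, and $M^{\Lambda,\lambda}\cong M^{\Lambda^{(i)},\lambda+k\Lambda_i}$ whenever $a_i=1$.
\end{thm}

\begin{proof}
By Theorem \ref{known}(1), (\ref{dec}) and Lemma \ref{irr}, every weak $V$-module is a direct sum of irreducible $K$-modules $M^{\Lambda,\lambda}$. This property passes to subquotients. By Proposition \ref{subq}, every admissible $K$-module $M$ is therefore such a direct sum.

The summands can be chosen graded. Indeed, $L(0)$ is semisimple on $M$, so the operator acting as $L(0)-n$ on $M(n)$ is semisimple. It commutes with $K$, and every $K$-submodule of one of its eigenspaces is graded.

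This proves (1) and the classification in (2). The isomorphisms are those of Proposition \ref{iden}.
\end{proof}

\end{document}
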